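# Completeness of photon-added and photon-subtracted squeezed number states and of photon-added squeezed coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the squeezed number states that resolve the identity with a positive measure after $m\ge1$ photons have been added or subtracted. For the states $(a^\dagger)^mS(\zeta)|n\rangle$ this happens if and only if $n\le1$. For the states $a^mS(\zeta)|n\rangle$ it happens if and only if $m\ge n-1$, and the unique rotation-invariant measure is then given by a series of Legendre functions. An explicit positive weight is also obtained for the photon-added squeezed coherent states. In two or more modes, the photon-added squeezed vacua never resolve the identity on their span, whereas the photon-subtracted ones do if there are at least as many subtracted photons as modes.

PACS: 03.65.Fd, 42.50.Dv

Keywords: squeezed states, photon addition, photon subtraction, resolution of unity

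## 1 Introduction

Adding photons to a state of light [1, 2], or subtracting photons from it, is a standard way of making it non-Gaussian. To be coherent states in the sense of Klauder [3], the resulting states must resolve the identity with a positive measure. This is much stronger than spanning the space. The squeezed vacua, for example, span the even Fock space but resolve its identity only in a generalized sense [4, 5].

Sixdeniers and Penson [6] found a positive measure for the photon-added coherent states. Quesne [7] did so for the photon-added squeezed vacuum and one-photon states. Later work has covered exactly solvable and shape-invariant systems [8, 9] and states on a sphere [10]; see [5] for a recent account. In these examples the unnormalized states are power series in one complex label, and the measure solves a power-moment problem.

Two questions raised in [7] lie outside this scheme, and we know of no later answer to either. The first concerns photon-subtracted squeezed number states, which in general are not holomorphic in the squeezing parameter. It was suggested there that they might be complete when few enough photons are subtracted, while the squeezed vacuum was ruled out. The second concerns photon-added squeezed coherent states, which carry two complex labels.

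In this letter we answer both. Sections 2 and 3 give a necessary and sufficient condition for completeness, for every initial number state and every number of added or subtracted photons. The two families of [7] turn out to be the only complete photon-added ones. For subtraction, the condition is a lower bound on the number of photons removed, and the squeezed vacuum always satisfies it. Section 4 treats squeezed coherent states, and Section 5 several modes.

We use two known ideas. Zeros of a transform of the fiducial vector obstruct diagonal representations of operators [11]. Squared SU(1,1) matrix elements are linked to the hyperbolic Laplacian through orthogonal polynomials, as in the theory of Berezin transforms [12, 13]. The required forms of both facts are derived below.

## 2 Definition and properties of photon-added and photon-subtracted squeezed number states

Let $[a,a^\dagger]=I$, $N=a^\dagger a$, and $S(\zeta)=\exp\{\frac12[z(a^\dagger)^2-\bar za^2]\}$, where $z=re^{i\phi}$ and $\zeta=e^{i\phi}\tanh r$. We write

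$$
y=|\zeta|^2,\qquad x=\cosh 2r=\frac{1+y}{1-y}.
$$

For $m\ge1$ and $n=2l+\mu$, with $\mu\in\{0,1\}$, the photon-added (PASNS) and photon-subtracted (PSSNS) squeezed number states are

$$
|\zeta,n,m)_+=(a^\dagger)^mS(\zeta)|n\rangle,\qquad |\zeta,n,m)_-=a^mS(\zeta)|n\rangle. \tag{1}
$$

Round brackets denote unnormalized vectors, whose norms can be absorbed into the measure. For $\zeta\ne0$, the Bargmann function of $S(\zeta)|n\rangle$ is a nonzero polynomial times a nonconstant Gaussian, so the vectors (1) do not vanish. The only null vector is $|0,n,m)_-$ with $m>n$, and in that case we omit the label $\zeta=0$.

In this section and the next, the index $j=2k+\mu$ has the parity of $n$. Let $J_+$ consist of all such $j\ge0$, and $J_-$ of those with $j\ge m$. Then

$$
|\zeta,n,m)_\pm=\sum_{j\in J_\pm}(f_j^\pm)^{-1/2}\langle j|S(\zeta)|n\rangle\,|j\pm m\rangle,\qquad f_j^+=\frac{j!}{(j+m)!},\quad f_j^-=\frac{(j-m)!}{j!}. \tag{2}
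$$

The coefficients $f_j^\pm$ are $O(1/j)$ and are beta integrals:

$$
f_j^\pm=\int_0^1t^j\varphi_\pm(t)\,dt,\qquad \varphi_+(t)=\frac{(1-t)^{m-1}}{(m-1)!},\quad \varphi_-(t)=t^{-m}\varphi_+(t). \tag{3}
$$

The element $\langle j|S(\zeta)|n\rangle$ depends on $\phi$ only through a factor $e^{i(j-n)\phi/2}$. Its squared modulus $p_{jn}(x)$ behaves as a positive constant times $y^{|j-n|/2}$ when $y\to0$. Hence the closed span $\mathcal F_\pm$ of the vectors (1) has the basis $|j\pm m\rangle$, $j\in J_\pm$. For $n=\mu$ one has

$$
p_{j\mu}=\frac{(\nu)_k}{k!}\,y^k(1-y)^\nu,\qquad \nu=\mu+\tfrac12. \tag{4}
$$

To reach higher $n$, introduce the symmetric tridiagonal matrix $\Lambda$ and the Legendre operator $L$,

$$
(\Lambda u)_j=b_j(u_{j+2}-u_j)+b_{j-2}(u_{j-2}-u_j),\qquad b_j=\tfrac14(j+1)(j+2),
$$

$$
L=\frac{d}{dx}(x^2-1)\frac{d}{dx}=(1-y)^2\frac{d}{dy}\,y\,\frac{d}{dy}.
$$

Note that $b_{\mu-2}=0$. Define $R_j(\xi)$ by $\Lambda R=\xi R$ and $R_\mu=1$. This is a polynomial of degree $k$ in $\xi$, with leading coefficient $(b_\mu b_{\mu+2}\cdots b_{j-2})^{-1}$. Since $b_j(R_{j+2}-R_j)=\xi\sum_{i\le j}R_i$, we have $R_j(\xi)\ge1$ for $\xi\ge0$.

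With $K_+=\frac12(a^\dagger)^2$, $K_-=\frac12a^2$ and $K_0=\frac12(N+\frac12)$, consider the Casimir map

$$
\mathcal C(A)=[K_0,[K_0,A]]-\tfrac12[K_+,[K_-,A]]-\tfrac12[K_-,[K_+,A]].
$$

On operators with rapidly decreasing matrix elements, it commutes with conjugation by $S(\zeta)$ and is symmetric for the trace pairing. On the projectors $\Pi_j=|j\rangle\langle j|$ it acts as $\mathcal C(\Pi_j)=(\Lambda\Pi)_j$. It follows that applying $\Lambda$ to either index of $p_{jn}=\operatorname{tr}(\Pi_jS\Pi_nS^\dagger)$ gives the same result.

We also have $b_j=(k+1)(k+\nu)$ and

$$
L[y^k(1-y)^\nu]=(1-y)^\nu\left[k^2y^{k-1}-(2k^2+2k\nu+\nu)y^k+(k+\nu)^2y^{k+1}\right],
$$

so that $Lp_{j\mu}=(\Lambda p_{\cdot\mu})_j$. Induction on $n$ now yields

$$
p_{jn}=[R_n(\Lambda)p_{\cdot\mu}]_j=R_n(L)\,p_{j\mu}. \tag{5}
$$

In particular, $p_{jn}$ is $(1-y)^\nu$ times a polynomial in $y$.

We next locate the zeros of $R_n$. Direct differentiation gives

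$$
(\Lambda t^{\,\cdot})_j=\tfrac14(1-t^2)\left[(1-t^2)t^j\right]'', \tag{6}
$$

$$
\tfrac14(1-t^2)^2H_s''=s(s-1)H_s,\qquad H_s(t)=(1-t)^s(1+t)^{1-s}. \tag{7}
$$

By (6), (7) and the symmetry of $\Lambda$, the Taylor coefficients of $H_s(t)/(1-t^2)$ form an eigenvector of $\Lambda$ with eigenvalue $s(s-1)$. Take $s=\frac12-i\lambda$ and $\tau=\ln[(1+t)/(1-t)]$. The even and odd parts give

$$
\sum_jR_j(-\tfrac14-\lambda^2)\,t^j=\frac1{\sqrt{1-t^2}}\times
\begin{cases}\cos\lambda\tau,&\mu=0,\\ (2\lambda)^{-1}\sin\lambda\tau,&\mu=1.\end{cases} \tag{8}
$$

Thus $\lambda^\mu R_n(-\frac14-\lambda^2)$ is proportional to the Meixner–Pollaczek polynomial $P_n^{(1/2)}(\lambda;\pi/2)$ [14], whose zeros are real, simple and symmetric about the origin. Consequently $R_n$ has $l$ simple zeros $\xi_i=-\frac14-\lambda_i^2$, with $\lambda_i>0$.

For real $\lambda$, the function (8) is bounded by a constant times $|1-t^2|^{-1/2}$ in the disc $|t|<1$, and so belongs to the Hardy space $H^1$. By Hardy's inequality [15], the Taylor coefficients $g_j$ of any $H^1$ function satisfy $\sum_j|g_j|/(j+1)<\infty$. Therefore

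$$
\sum_{j\in J_\pm}|R_j(\xi_i)|\,f_j^\pm<\infty. \tag{9}
$$

Finally, $p_{j\mu}(x)$ decreases exponentially in $j$, so we may move $R_n(\Lambda)$ from one factor to the other in the following sum:

$$
\sum_jR_j(\xi_i)\,p_{jn}(x)=R_n(\xi_i)\sum_jR_j(\xi_i)\,p_{j\mu}(x)=0,\qquad x\ge1. \tag{10}
$$

These $l$ linear relations among the photon-number probabilities are the source of the restrictions on $n$ and $m$.

## 3 Completeness of photon-added and photon-subtracted squeezed number states

We call a family *complete* if some positive Borel measure $\rho$ satisfies, in the weak sense,

$$
\int d\rho(\zeta)\,|\zeta,n,m)_\pm\;{}_\pm(\zeta,n,m|=I_\pm, \tag{11}
$$

where $I_\pm$ is the projector on $\mathcal F_\pm$. No symmetry or regularity of $\rho$ is assumed. The diagonal elements of (11) show that the distribution $\sigma$ of $x$ under $\rho$ obeys

$$
\int p_{jn}(x)\,d\sigma(x)=f_j^\pm,\qquad j\in J_\pm. \tag{12}
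$$

Conversely, if a positive measure $\sigma$ solves (12), Parseval's identity in $\phi$ shows that $d\rho=d\sigma\,d\phi/2\pi$ solves (11). Our main result is the following.

**Theorem.** *Let $m\ge1$ and $n\ge0$.*

*(a) The PASNS are complete if and only if $n\le1$.*

*(b) The PSSNS are complete if and only if $m\ge n-1$. In that case the only positive solution of (12) is $d\sigma=w_{nm}(x)\,dx$, where*

$$
w_{nm}(x)=\frac{2^m}{(m-1)!}\sum_{s=m}^\infty\binom{s-1}{m-1}\frac{\kappa_s}{R_n(s(s-1))}\,Q_{s-1}(x). \tag{13}
$$

*Here $Q_{s-1}$ is the Legendre function of the second kind, $\kappa_s=(2s-1)/4$ for even $n$, and $\kappa_s=1/4$ for odd $n$.*

The corresponding measure on the disc is $d\rho=2\pi^{-1}(1-y)^{-2}w_{nm}(x)\,d^2\zeta$. Heine's integral $Q_{s-1}(x)=\int_0^\infty(x+\sqrt{x^2-1}\cosh\theta)^{-s}d\theta$ [16] gives

$$
0<Q_{s-1}(x)\le\left(x+\sqrt{x^2-1}\right)^{1-s}Q_0(x),\qquad Q_0(x)=\tfrac12\ln(1/y).
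$$

Hence the series (13) has positive terms and converges for every $x>1$.

**Photon addition.** Completeness for $n=0$ and $n=1$ is the result of [7]. Let $n\ge2$, so that $R_n$ has a zero $\xi_1$, and suppose that $\sigma$ solves (12). By (9), we may integrate (10) term by term, which gives

$$
\sum_jR_j(\xi_1)f_j^+=0. \tag{14}
$$

On the other hand, (3) and (8), with $t=\tanh(\tau/2)$, turn the left-hand side into

$$
\frac1{2(m-1)!}\int_0^\infty\frac{e^{-(m-1)\tau/2}}{\cosh^m(\tau/2)}\times
\begin{Bmatrix}\cos\lambda_1\tau\\ (2\lambda_1)^{-1}\sin\lambda_1\tau\end{Bmatrix}d\tau.
$$

The sine integral is strictly positive, because the first factor decreases strictly to zero. For the cosine integral, extend that factor evenly to the real line. It becomes a product of copies of $1/\cosh(\tau/2)$ and $e^{-|\tau|/2}$, both of which have strictly positive Fourier transforms. Its own transform is a convolution of these, and is strictly positive as well. This contradicts (14) and proves (a).

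**Photon subtraction: existence.** For $s=1,2,\ldots$, put

$$
G_j(s)=\int_1^\infty Q_{s-1}(x)\,p_{j\mu}(x)\,dx,\qquad u_j(s)=\int_0^1t^j\left(\frac{1-t}{1+t}\right)^{s-1}\frac{dt}{1+t}.
$$

We first show that $u_j=\kappa_sG_j$.

We have $LQ_{s-1}=s(s-1)Q_{s-1}$, $(x^2-1)Q_{s-1}'\to-1$ as $x\to1$, and $Q_{s-1}=O(x^{-s})$ at infinity. Since $p_{j\mu}(1)=\delta_{j\mu}$, Green's formula gives

$$
(\Lambda G)_j=s(s-1)G_j-\delta_{j\mu}.
$$

Next, write $u_j=\int_0^1t^jH_s(t)(1-t^2)^{-1}dt$, insert (6), and integrate twice by parts using (7). Only the end point $t=0$ contributes a boundary term, with $H_s(0)=1$ and $H_s'(0)=1-2s$. The result is

$$
(\Lambda u)_j=s(s-1)u_j-\kappa_s\delta_{j\mu}. \tag{15}
$$

Thus $u_j-\kappa_sG_j$ is a constant multiple of $R_j(s(s-1))$, which is at least 1. But $u_j\to0$. Moreover, the bound $Q_{s-1}\le(1-y)/(2y)$ and (4) give $G_j\le(\nu)_kB(k,\nu)/k!=1/k$ for $k\ge1$. The constant must therefore vanish.

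Now divide the polynomial $R_n(\xi)$ by $\xi-s(s-1)$, and call the quotient $q$. Equations (5) and (15) yield

$$
\kappa_s\int_1^\infty Q_{s-1}\,p_{jn}\,dx=[R_n(\Lambda)u]_j=R_n(s(s-1))\,u_j(s)-\kappa_s[q(\Lambda)]_{j\mu}. \tag{16}
$$

The polynomial $q$ is zero if $l=0$. Otherwise it has degree $l-1$ and the same leading coefficient as $R_n$. As $\Lambda$ is tridiagonal,

$$
[q(\Lambda)]_{j\mu}=0\quad(j\ge n),\qquad [q(\Lambda)]_{n-2,\mu}=1/b_{n-2}\quad(n\ge2). \tag{17}
$$

It remains to expand $f_j^-$ in the $u_j(s)$. With $\eta=(1-t)/(1+t)$,

$$
(1+t)\varphi_-(t)=\frac{2^m}{(m-1)!}\,\frac{\eta^{m-1}}{(1-\eta)^m}=\sum_{s\ge m}c_s\eta^{s-1},\qquad c_s=\frac{2^m}{(m-1)!}\binom{s-1}{m-1}.
$$

Every $c_s$ is positive, so monotone convergence gives $f_j^-=\sum_sc_su_j(s)$ for $j\ge m$. Multiplying (16) by $c_s/R_n(s(s-1))$ and summing over $s$, we obtain

$$
\int_1^\infty w_{nm}\,p_{jn}\,dx=f_j^-\qquad\text{for } j\ge\max(m,n). \tag{18}
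$$

If $m\ge n-1$, parity forces every $j\in J_-$ to satisfy $j\ge n$. Hence $w_{nm}\,dx$ solves (12).

**Photon subtraction: necessity.** Let $m\le n-2$, so that $n-2\in J_-$. Equation (18) still holds for all $j\ge n$, but (16) and (17) now give

$$
\int_1^\infty w_{nm}\,p_{n-2,n}\,dx=f^-_{n-2}-\frac1{b_{n-2}}\sum_{s\ge m}\frac{c_s\kappa_s}{R_n(s(s-1))}<f^-_{n-2}. \tag{19}
$$

No other measure can remove this deficit. To see this, set

$$
v_j=\sum_{i=1}^l\frac{R_j(\xi_i)}{R_n'(\xi_i)}.
$$

By Lagrange interpolation at the zeros of $R_n$, we have $v_j=0$ for $j<n-2$. Likewise $v_{n-2}$ is the ratio of the leading coefficients of $R_{n-2}$ and $R_n$, namely $b_{n-2}$. Equation (10) therefore implies

$$
b_{n-2}\,p_{n-2,n}(x)=-\sum_{j\ge n}v_j\,p_{jn}(x).
$$

By (9), this identity can be integrated term by term against any positive measure that satisfies (12) for $j\ge n$. All such measures thus give the same integral of $p_{n-2,n}$. One of them is $w_{nm}\,dx$, so by (19) none satisfies (12) for $j=n-2$.

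**Photon subtraction: uniqueness.** Let $m\ge n-1$, and let $\sigma$ be any positive solution of (12). For each $x>1$, some $p_{jn}(x)$ with $j\in J_-$ is nonzero, so $\sigma$ is locally finite on $(1,\infty)$. The behaviour of $p_{jn}$ at small $y$ shows that some power of $y$ is $\sigma$-integrable near $x=1$.

To control large $x$, use $\sum_j(j+\frac12)p_{jn}=(n+\frac12)x$ and Jensen's inequality:

$$
\sum_j(j+\tfrac12)^{-1/4}p_{jn}(x)\ge\left[(n+\tfrac12)x\right]^{-1/4}.
$$

The terms with $j<m$ are $O(x^{-1/2})$, and the sum of the others is $\sigma$-integrable because $f_j^-=O(1/j)$. Hence

$$
\int_2^\infty x^{-1/4}\,d\sigma<\infty. \tag{20}
$$

Let $\delta$ be the difference of two solutions on $(1,\infty)$. For a large integer $K$, consider

$$
\Phi(g)=\int R_n(L)\left[y^K(1-y)^\nu g(y)\right]d\delta.
$$

The integrand is bounded by a constant times $y^{K-l}(1-y)^\nu\|g\|_{C^{2l}}$. The estimates above therefore make $\Phi$ continuous on $C^{2l}[0,1]$. By (4), (5) and (12), $\Phi$ vanishes on polynomials, and so it vanishes identically.

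Since $L$ is formally self-adjoint, $R_n(L)\delta=0$ as a distribution on $(1,\infty)$. Thus $\delta$ has a smooth density, which is a linear combination of the functions $Q_{-1/2\pm i\lambda_i}(x)$. At infinity these behave as nonzero multiples of $x^{-1/2\mp i\lambda_i}[1+O(x^{-2})]$ [16]. No nontrivial combination is absolutely integrable against $x^{-1/4}dx$ there, so (20) forces $\delta=0$.

Finally, an atom at $x=1$ is excluded by the condition $j=n$ in (12) if $m\le n$, and that label is absent if $m>n$. This completes the proof of the theorem.

For example, Heine's expansion of $1/(x-1)$ [16] sums the simplest weight:

$$
w_{01}(x)=\frac12\sum_{s\ge1}(2s-1)Q_{s-1}(x)=\frac1{2(x-1)}.
$$

As $aS(\zeta)|0\rangle$ equals $\sqrt{(x-1)/2}\,S(\zeta)|1\rangle$ up to a phase, this reproduces the invariant measure for squeezed one-photon states. The first two weights on the threshold $m=n-1$ with $n\ge2$ are

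$$
w_{21}(x)=\frac12\sum_{s\ge1}\frac{2s-1}{2s^2-2s+1}\,Q_{s-1}(x),\qquad
w_{32}(x)=\sum_{s\ge2}\frac{3(s-1)}{2s^2-2s+3}\,Q_{s-1}(x).
$$

The theorem includes the photon-subtracted squeezed vacua for every $m\ge1$. They were excluded in [7] because of their behaviour as $\zeta\to0$. That behaviour only makes the weight singular at one point, and all the integrals in (12) converge.

## 4 Extension to the photon-added squeezed coherent states

Up to normalization, the squeezed coherent state $D(\alpha)S(\zeta)|0\rangle$, with $D(\alpha)$ the displacement operator, is

$$
|\beta,\zeta)=e^{\frac12\zeta(a^\dagger)^2+\beta a^\dagger}|0\rangle,\qquad \beta=\alpha-\zeta\bar\alpha.
$$

The photon-added states $(a^\dagger)^m|\beta,\zeta)$ span the range of $I^{(m)}=\sum_{j\ge m}|j\rangle\langle j|$, where $j$ now takes both parities. A measure concentrated on $\zeta=0$ would merely return the result of [6]. We construct one with a positive density in both variables.

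Define

$$
W_t(\beta,\zeta)=\frac1{\sqrt{t^2-y}}\exp\left(-\frac{t|\beta|^2+\operatorname{Re}(\bar\zeta\beta^2)}{t^2-y}\right),\qquad |\zeta|<t\le1.
$$

At fixed $\zeta$, the normalized squeezed coherent states resolve the identity with the measure $d^2\alpha/\pi$ [5]. We have $d^2\beta=(1-y)\,d^2\alpha$, and

$$
|\langle0|D(\alpha)S(\zeta)|0\rangle|^2=(1-y)^{1/2}e^{-|\alpha|^2+\operatorname{Re}(\bar\zeta\alpha^2)}=(1-y)\,W_1(\beta,\zeta).
$$

That resolution therefore reads $\pi^{-1}\int d^2\beta\,W_1|\beta,\zeta)(\beta,\zeta|=I$. Multiply it on both sides by $t^{N/2}$, use $t^{N/2}|\beta,\zeta)=|\sqrt t\,\beta,t\zeta)$, and rescale both labels. This gives

$$
\int\frac{d^2\beta}{\pi}\,W_t(\beta,\zeta)\,|\beta,\zeta)(\beta,\zeta|=t^N\qquad\text{for every }|\zeta|<t. \tag{21}
$$

We average (21) uniformly over the disc $|\zeta|<t$ and integrate against $\varphi_\pm(t)\,dt$. The same beta integral underlies the weight of [6], in the form given in [5]. We are led to

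$$
h_\pm(\beta,\zeta)=\frac1{\pi^2}\int_{|\zeta|}^1\frac{\varphi_\pm(t)}{t^2}\,W_t(\beta,\zeta)\,dt. \tag{22}
$$

These functions are strictly positive. They are finite for $0<|\zeta|<1$, because $W_t\le(t^2-y)^{-1/2}$. Equation (3) and Tonelli's theorem now give, for every $m\ge1$,

$$
\int d^2\beta\,d^2\zeta\;h_+\,(a^\dagger)^m|\beta,\zeta)(\beta,\zeta|a^m=I^{(m)},\qquad
\int d^2\beta\,d^2\zeta\;h_-\,a^m|\beta,\zeta)(\beta,\zeta|(a^\dagger)^m=I. \tag{23}
$$

The identities hold first on finite superpositions of number states, and then on all vectors by continuity. The first one answers the question of [7], and the second is its counterpart for photon subtraction.

In contrast with the case $m=0$, the integration over $\zeta$ is essential: *at a fixed $\zeta\ne0$, no positive measure $d\rho(\beta)$ makes the photon-added states resolve $I^{(m)}$.* Suppose that one did, and consider the vectors

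$$
|\chi_\gamma\rangle=\sum_{j\ge0}\frac{\gamma^j}{\sqrt{(j+m)!}}\,|j+m\rangle,\qquad \langle\chi_\gamma|(a^\dagger)^m|\beta,\zeta)=e^{\frac12\zeta\bar\gamma^2+\beta\bar\gamma}.
$$

Taking $\gamma=0$ shows that $\rho$ has total mass $1/m!$. Inserting the resolution between $\chi_\gamma$ and $\chi_{-\gamma}$ gives

$$
\int_0^1\varphi_+(t)\,e^{-t|\gamma|^2}dt=\langle\chi_\gamma|\chi_{-\gamma}\rangle
=e^{\operatorname{Re}(\zeta\bar\gamma^2)}\int e^{2i\operatorname{Im}(\beta\bar\gamma)}d\rho(\beta).
$$

Choose the phase of $\gamma$ so that $\zeta\bar\gamma^2=-|\zeta||\gamma|^2$. As $|\gamma|\to\infty$, the right-hand side is $O(e^{-|\zeta||\gamma|^2})$, while the left-hand side is asymptotic to $|\gamma|^{-2}/(m-1)!$. This is a contradiction.

## 5 Definition and completeness of multimode photon-added and photon-subtracted squeezed vacuum states

For $d$ modes, the squeezed vacua are

$$
|Z)=\exp\Big(\tfrac12\sum_{i,k}Z_{ik}a_i^\dagger a_k^\dagger\Big)|0\rangle,
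$$

where $Z$ is a complex symmetric matrix of operator norm less than 1. We use multi-index notation, with $\mathbf m=(m_1,\ldots,m_d)$, $m_i\ge0$, and $M=|\mathbf m|$.

The photon-added states $(\mathbf a^\dagger)^{\mathbf m}|Z)$ span the space with basis $|\mathbf j+\mathbf m\rangle$, $|\mathbf j|$ even. Their completeness is peculiar to a single mode: *for $d\ge2$ and any $\mathbf m$, no positive measure on the matrices $Z$ resolves the identity on this space.*

Suppose that $\rho$ were such a measure. For every finite superposition $\chi$ of number states with even total photon number, we would have

$$
\int d\rho\,|\langle\chi|Z)|^2=\Big\langle\chi\Big|\prod_i\frac{N_i!}{(N_i+m_i)!}\Big|\chi\Big\rangle
=\frac1{\mathbf m!}\,\mathbb E\Big\langle\chi\Big|\prod_iT_i^{N_i}\Big|\chi\Big\rangle. \tag{24}
$$

Here the $T_i$ are independent random variables with densities $m_i(1-t)^{m_i-1}$ on $[0,1]$, and $T_i=1$ if $m_i=0$. The choice $\chi=|0\rangle$ shows that $\mathbf m!\,\rho$ is a probability measure.

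Now let $\chi$ be the state with $2k$ photons in the mode $(a_1+a_2)/\sqrt2$. Put $z=\frac12(Z_{11}+2Z_{12}+Z_{22})$, so that $|z|<1$. Then $|\langle\chi|Z)|^2=|z|^{2k}(\frac12)_k/k!$. The number $(\frac12)_k/k!$ is the mean of $\cos^{2k}\theta$ for a uniform angle $\theta$, which we take independent of $Z$. Equation (24) becomes

$$
\mathbb E\,|z\cos\theta|^{2k}=\mathbb E\left(\frac{T_1+T_2}2\right)^{2k},\qquad k=0,1,2,\ldots.
$$

A distribution on $[0,1]$ is determined by its even moments, so $|z\cos\theta|$ and $(T_1+T_2)/2$ would have the same law. For $\epsilon<\frac12$, however, the former lies in $[0,\epsilon]$ with probability at least $2\epsilon/\pi$, and the latter with probability at most $4m_1m_2\epsilon^2$. These bounds are incompatible for small $\epsilon$.

Subtraction again behaves differently: *if $M\ge d$, the states $\mathbf a^{\mathbf m}|Z)$ resolve the identity on the whole space of total photon parity $(-1)^M$.*

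It is enough to use the rank-one matrices $Z=\sqrt y\,\omega\omega^T$, with $0<y<1$ and $\omega$ a unit vector of $\mathbb C^d$. For $|\mathbf j|+M=2k$,

$$
\langle\mathbf j|\mathbf a^{\mathbf m}|Z)=(2k-1)!!\;y^{k/2}\,\frac{\omega^{\mathbf j+\mathbf m}}{\sqrt{\mathbf j!}}.
$$

Take $d\rho=|\omega^{\mathbf m}|^{-2}\,d\omega\,d\sigma(y)$, where $d\omega$ is the uniform probability measure on the sphere. The monomials $\omega^{\mathbf j}$ are orthogonal for $d\omega$, with squared norms $\mathbf j!\,(d-1)!/(|\mathbf j|+d-1)!$. With $c=(M-d)/2\ge0$, the resolution of unity therefore reduces to

$$
\int y^kd\sigma(y)=\frac{(2k-M+d-1)!}{(d-1)!\,[(2k-1)!!]^2}
=\frac{\sqrt\pi}{2^{2c+1}(d-1)!}\,\frac{\Gamma(k-c)}{\Gamma(k+\frac12)}\,\frac{\Gamma(k-c+\frac12)}{\Gamma(k+\frac12)},\qquad 2k\ge M.
$$

The last two factors are the moments of the positive measures

$$
\frac{y^{-c-1}(1-y)^{c-1/2}}{\Gamma(c+\frac12)}\,dy\qquad\text{and}\qquad\frac{y^{-c-1/2}(1-y)^{c-1}}{\Gamma(c)}\,dy
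$$

on $(0,1)$, the second being read as a unit mass at $y=1$ when $c=0$. These moments converge because $k>c$. The Mellin convolution of the two measures, multiplied by the constant prefactor, is the required positive measure $\sigma$ on $(0,1)$.

## 6 Conclusion

We have settled the completeness of photon-added and photon-subtracted squeezed number states for all $n\ge0$ and $m\ge1$. The photon-added states are complete exactly when $n\le1$. The photon-subtracted states are complete exactly when $m\ge n-1$, with the unique radial weight (13). For photon-added and photon-subtracted squeezed coherent states we have obtained the explicit weights (22).

In several modes, the negative result for photon addition holds for every $\mathbf m$, but our condition $M\ge d$ for subtraction is only shown to be sufficient. The range $M<d$ is left open.

It would also be interesting to treat arbitrary sequences of additions and subtractions. These replace $f_j^\pm$ by other rational functions of $j$. Relations (10) and (16) still apply, but the coefficients corresponding to $c_s$ need no longer be positive.
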